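\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\df}{\nabla_{\!\tau}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\bu}{\mathbf{u}}

\title{A discrete energy technique for variable-step backward difference formulas of orders four to six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For parabolic equations, stability of the variable-step backward differentiation formulas (BDF) under a bound on the step ratios alone has been known only up to order three. We prove it for the remaining orders four, five and six. Methods of order at most four are stable if each step is at most $1.2$ times the preceding one, and methods of order at most five are stable if this factor is $1.03$. Step reductions are unrestricted, and the order may change at every step provided it never rises by more than one. The proof writes the formula as a convex combination of finitely many fixed forms, and applies a new test function to the discrete orthogonal convolution form of the scheme. For BDF6 we obtain the same estimate with a ratio bound that exceeds one but is not explicit. For suitable ratio bounds, all three methods also retain their uniform-grid stability angles. The constants do not depend on the variation of the grid, and the starting values enter only through their $L^2$ norms.
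\end{abstract}

\section{Introduction}

Stiff solvers based on the BDF family adapt both the step size and the order, but the parabolic theory of the high-order formulas is largely confined to uniform grids. There the energy method rests on the multipliers of Nevanlinna and Odeh \cite{NO,LMV}, which were extended to BDF6 in \cite{ACYZ}. Liao, Tang and Zhou \cite{LTZ} gave another proof for orders three to five, using the discrete orthogonal convolution (DOC) kernels of \cite{LZ}. They asked for extensions to variable steps, to BDF6 and to nonlinear problems.

Variable-step BDF2 is well understood \cite{Becker,Emmrich,LZ}. For BDF3, Calvo and Grigorieff \cite{CG} proved stability for step ratios below $1.199$, with a constant that grows with the total variation of the ratios. This dependence was removed in \cite{LTZ3}, for ratios below $1.4877$. For higher orders there are zero-stability results for ordinary differential equations \cite{Grigorieff,CGG}, with the bounds $1.101$ for BDF4 and $1.010$ for BDF5; see also \cite{GZ,LL} for BDF3 and \cite{CMR} for the stiff scalar test equation. The parabolic theory of general multistep methods \cite{LeRoux,PG} is perturbative and involves the accumulated variation of the steps. We know of no parabolic estimate of order $k\ge4$ that needs only a bound on the ratios; compare the recent account in \cite{Karch}.

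The purpose of this paper is to prove such estimates for $k=4,5,6$. Let $V\subset H\subset V'$ be a triple of real Hilbert spaces, with inner product $(\cdot,\cdot)$ and norm $\nm{\cdot}$ on $H$. We consider
\begin{equation}\label{pde}
u'+Au=f,\qquad 0<t<T,
\end{equation}
where $A:V\to V'$ is symmetric, bounded and coercive. We use the inner product $(v,w)_V=\langle Av,w\rangle$ on $V$ and the dual norm $\nm{\cdot}_*$ on $V'$. The model case is $A=-\varepsilon\Delta$ and $H=L^2(\Omega)$. Reaction terms and time-dependent operators are treated in Section~\ref{sec:conv}.

For a grid $0=t_0<\dots<t_N=T$, put
\[
\tau_n=t_n-t_{n-1},\quad r_n=\frac{\tau_n}{\tau_{n-1}},\quad \df v^n=v^n-v^{n-1},\quad \partial_\tau v^n=\frac{\df v^n}{\tau_n}.
\]
Fix the maximal order $k$, and let $m_n$ be the order used at step $n\ge k$. Our only assumptions on the grid and the orders are
\begin{equation}\label{grid}
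0<r_n\le R,\qquad 1\le m_n\le k,\qquad m_{n+1}\le m_n+1,
\end{equation}
where $1\le R\le2$. For $k=6$ we always take $m_n\equiv6$. Let $Du^n$ be the derivative at $t_n$ of the polynomial interpolating $u^n,\dots,u^{n-m_n}$. Given $u^0,\dots,u^{k-1}\in H$, the scheme is
\begin{equation}\label{scheme}
Du^n+Au^n=f^n,\qquad k\le n\le N.
\end{equation}

The formula $D$ is a convolution of difference quotients:
\[
Du^n=(F\partial_\tau u)^n,\qquad (Fw)^n=\sum_{i=0}^{m_n-1}d^{(n)}_iw^{n-i},
\]
and we set $d^{(n)}_i=0$ for $i\ge m_n$. On sequences that vanish for $n<k$, the operator $F$ is invertible. The entries of its inverse,
\[
(\Theta v)^n=\sum_{j=k}^n\theta^{(n)}_{n-j}v^j,
\]
are the DOC kernels. Applying $\Theta$ to \eqref{scheme} gives the equivalent form
\begin{equation}\label{doc}
\partial_\tau u^n+A(\Theta u)^n=\big(\Theta(f-\iota)\big)^n,\qquad
\iota^n=\sum_{j=1}^{k-1}d^{(n)}_{n-j}\partial_\tau u^j .
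\end{equation}
In \cite{LTZ,LTZ3} this equation is tested with $u^n$, which requires positive definite kernels. That property fails on some of the grids admitted here (see Section~\ref{sec:end}). We test instead with
\begin{equation}\label{test}
q^n=u^n+\tfrac32\,\df(\Theta u)^n .
\end{equation}
Three questions then have to be settled:
\begin{itemize}
\item how to remove the dependence on the individual step ratios (Section~\ref{sec:convex});
\item how to verify the resulting quadratic inequalities (Section~\ref{sec:forms});
\item how to prove decay of the DOC kernels and of the starting effects (Section~\ref{sec:decay}).
\end{itemize}

Write $\tn{v}_V^2=\sum_{n=k}^N\tau_n\nm{v^n}_V^2$, and define $\tn{v}_*$ in the same way. Our main estimate states that, for every splitting $f=f_1+f_2$,
\begin{equation}\label{main}
\max_{k\le n\le N}\nm{u^n}+\tn{u}_V\le C\Big(\sum_{j=0}^{k-1}\nm{u^j}+\sum_{n=k}^N\tau_n\nm{f_1^n}+\tn{f_2}_*\Big),
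\end{equation}
where $C$ depends only on $k$. Theorem~\ref{thm:45} proves it for
\[
k=4,\quad R=R_4:=1.2,\qquad\text{and}\qquad k=5,\quad R=R_5:=1.03 .
\]
Theorem~\ref{thm:6} proves it for $k=6$ and some $R=R_6>1$. That theorem also covers sectorial operators, for every angle below the uniform-grid stability angle. Theorem~\ref{thm:conv} deduces optimal-order error estimates for nonautonomous semilinear problems.

Section 2 collects the properties of the kernels, Section 3 contains the stability and convergence analysis, and Section 4 discusses the limits of the results. The letters $C,c,\epsilon$ denote positive constants independent of the grid.

\section{Preliminary results}

\subsection{A convex representation of the BDF kernels}\label{sec:convex}

We use the classical modified divided differences \cite[Section III.5]{HNW}. Put
\[
S_j^n=t_n-t_{n-j},\qquad a_j^n=\frac{\tau_n}{S_j^n},\qquad \gamma_j^n=\prod_{i=2}^j\frac{S_i^n}{S_i^{n-1}},\qquad \gamma_1^n=1 .
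\]
For a sequence $w$, define
\[
\Psi_1^n=w^n,\qquad \Psi_{j+1}^n=\Psi_j^n-\gamma_j^n\Psi_j^{n-1}.
\]
If $w=\partial_\tau u$, then $\Psi_j^n=S_2^n\cdots S_j^n\,u[t_n,\dots,t_{n-j}]$. Newton's interpolation formula therefore gives
\begin{equation}\label{newton}
(Fw)^n=\sum_{j=1}^{m_n}a_j^n\Psi_j^n .
\end{equation}
Since $\gamma_j^n\le R^{j-1}$ and $a_j^n\le a_1^n=1$, we have
\begin{equation}\label{coef}
d_0^{(n)}\ge1,\qquad |d_i^{(n)}|\le C .
\end{equation}

On the geometric grid with ratio $R$ we have $a_j^n=1/\sigma_j$, where
\[
\sigma_j=1+R^{-1}+\dots+R^{1-j}.
\]
Define the fixed linear forms
\[
g_m(y)=\sum_{j=2}^m\frac{y_j}{\sigma_j}\quad(2\le m\le k),\qquad g_1=0 .
\]
For a sequence $w$ with values in a Hilbert space and $w^n=0$ for $n<k$, we write
\[
s^n=\df w^n,\qquad g^n=(Fw)^n-w^n .
\]

\begin{lemma}\label{lem:convex}
Assume \eqref{grid}. For $n\ge k$ there are weights $p_1^n,\dots,p_k^n\ge0$ with sum one, and vectors $Y^n=(Y_2^n,\dots,Y_k^n)$, such that
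\begin{equation}\label{rep}
Y_2^n=s^n,\qquad g^n=\sum_{m=1}^kp_m^n\,g_m(Y^n),
\end{equation}
and
\begin{equation}\label{mem}
\nm{Y_j^n-Y_{j+1}^n}\le R^{j-1}\alpha_j^{n-1}\nm{Y_j^{n-1}},\qquad 2\le j\le k-1 .
\end{equation}
Here $\alpha_j^n=\sum_{m\ge j}p_m^n$, and both $Y^{k-1}$ and $\alpha^{k-1}$ are zero. Moreover, $a_j^n\le1/\sigma_j$, and $\alpha_j^n=\sigma_ja_j^n$ for $j\le m_n$.
\end{lemma}

\begin{proof}
The ratio bound gives $S_j^n\le R^j\sigma_j\tau_{n-j}$. Hence
\[
\frac{S_{j+1}^n}{S_j^n}=1+\frac{\tau_{n-j}}{S_j^n}\ge1+\frac{R^{-j}}{\sigma_j}=\frac{\sigma_{j+1}}{\sigma_j}.
\]
So $\sigma_ja_j^n$ is nonincreasing in $j$, and it equals one for $j=1$. Set $\alpha_j^n=\sigma_ja_j^n$ for $j\le m_n$ and $\alpha_j^n=0$ for $j>m_n$. Then the numbers $p_m^n=\alpha_m^n-\alpha_{m+1}^n$ are nonnegative and sum to one.

Next, $S_{i+1}^n=S_i^{n-1}(1+r_na_i^{n-1})$. This gives
\[
\gamma_j^n=\pi_j^n\,\sigma_ja_j^{n-1},\qquad \pi_j^n:=\frac1{\sigma_j}\prod_{i=1}^{j-1}(1+r_na_i^{n-1}).
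\]
Since $1+r_na_i^{n-1}\le1+R/\sigma_i=R\sigma_{i+1}/\sigma_i$, we have $0<\pi_j^n\le R^{j-1}$. Define
\[
Y_2^n=s^n,\qquad Y_{j+1}^n=Y_j^n-\pi_j^n\alpha_j^{n-1}Y_j^{n-1}\quad(2\le j\le k-1).
\]
Then \eqref{mem} holds.

We claim that $Y_j^n=\Psi_j^n$ for $2\le j\le m_n$. For $n=k$ both sides equal $w^k$. If $n>k$ and $j<m_n$, then $j\le m_{n-1}$ by \eqref{grid}. Thus $\pi_j^n\alpha_j^{n-1}=\gamma_j^n$, and the claim follows by induction. Now \eqref{newton} gives $g^n=\sum_{j=2}^k\alpha_j^nY_j^n/\sigma_j$, which is \eqref{rep}.
\end{proof}

The factor $\alpha_j^{n-1}$ in \eqref{mem} is essential. A step reduction moves weight to the lower-order forms, and the same factor damps the higher differences passed to the next step.

\subsection{Positive definiteness of the auxiliary forms}\label{sec:forms}

For $1\le m\le k$, consider the quadratic form in $y=(y_2,\dots,y_k)$
\begin{equation}\label{Q}
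Q_m(y)=c_0y_2^2+2c_1y_2\,g_m(y)-c_2\,g_m(y)^2+\sum_{j=2}^{k-1}b_j(y_j-y_{j+1})^2-\kappa_m\!\!\sum_{j=2}^{\min(m,k-1)}\!\!R^{2j-2}b_jy_j^2 .
\end{equation}
The parameters are given in Table~\ref{tab:par}. Rows I and II will control the time derivative and the diffusion term. Row III will give the decay of the DOC kernels.

\begin{table}[htb]
\centering
\caption{Parameters in \eqref{Q}. All decimals are exact.}\label{tab:par}
\begin{tabular}{cccccl}
\toprule
$k$&row&$R$&$\kappa_m$&$(c_0,c_1,c_2)$&$(b_2,\dots,b_{k-1})$\\
\midrule
4&I&$1.2$&$1$&$(1.75,\,2.5,\,1)$&$(2,\,0.4)$\\
4&II&$1.2$&$R$&$(1.75,\,1.5,\,1)$&$(1.7,\,0.2)$\\
4&III&$1.2$&$R^2$&$(1,\,1,\,R^2-1)$&$(0.8,\,0.15)$\\
5&I&$1.03$&$1$&$(1.75,\,2.5,\,1)$&$(3.4,\,1.15,\,0.2)$\\
5&II&$1.03$&$R$&$(2.6,\,2,\,1)$&$(3.6,\,0.9,\,0.15)$\\
5&III&$1.03$&$R^2$&$(1,\,1,\,R^2-1)$&$(1.2,\,0.55,\,0.15)$\\
6&III&$1$&$0.8$ for $m\le5$; $\kappa_6=1$&$(1,\,1,\,0)$&$(1.55,\,0.9,\,0.3,\,0.06)$\\
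\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:Q}
For each row of Table~\ref{tab:par}, the forms $Q_1,\dots,Q_k$ are positive definite. For $k=6$ this remains true, uniformly, for $R$ in some interval $[1,R^*]$ with $R^*>1$.
\end{lemma}

\begin{proof}
The form $Q_1$ is positive definite because $c_0>0$ and all $b_j>0$. For $m\ge2$, the variables $y_{m+1},\dots,y_k$ occur only in the squares $b_j(y_j-y_{j+1})^2$ with $j\ge m$. It suffices to delete these squares and check the remaining form in $y_2,\dots,y_m$.

We apply symmetric Gaussian elimination in the order $y_m,y_{m-1},\dots,y_2$. To six decimals, the coefficients $1/\sigma_2,\dots,1/\sigma_k$ are
\begin{align*}
k=4:&\quad 0.545455,\ 0.395604,\ 0.321908,\\
k=5:&\quad 0.507389,\ 0.343233,\ 0.261191,\ 0.211995 .
\end{align*}
For $k=6$ and $R=1$ we have $\sigma_j=j$. The pivots, rounded to three significant digits, are:
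\begin{center}\small
\begin{tabular}{lllll}
\toprule
$k$, row&$m=2$&$m=3$&$m=4$&$m=5$\\
\midrule
4, I&1.30&1.01, 1.82&0.296, 0.476, 1.94&\\
4, II&0.151&1.05, 0.179&0.0964, 0.134, 0.292&\\
4, III&0.301&0.283, 0.221&0.104, 0.0267, 0.518&\\
5, I&0.422&1.99, 0.111&0.843, 1.31, 0.607&0.155, 0.622, 0.134, 0.152\\
5, II&0.438&2.44, 0.129&0.647, 1.83, 0.403&0.105, 0.396, 0.0518, 0.512\\
5, III&0.648&0.536, 0.445&0.356, 0.219, 0.650&0.147, 0.346, 0.180, 0.870\\
6, III&0.760&0.830, 0.527&0.660, 0.503, 0.690&0.252, 0.603, 0.386, 1.14\\
\bottomrule
\end{tabular}
\end{center}
In the remaining case $k=m=6$, the form is
\[
2y_2^2+2y_2\sum_{j=3}^6\frac{y_j}j+\sum_{j=2}^5b_j\big(y_{j+1}^2-2y_jy_{j+1}\big),
\]
and its pivots are exactly $\frac3{50},\frac6{25},\frac{21}{40},\frac1{140},\frac{11}{540}$. All pivots are positive. The last assertion follows by continuity in $R$.
\end{proof}

The next lemma transfers these finitely many inequalities to all admissible grids.

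\begin{lemma}\label{lem:transfer}
Fix a row of Table~\ref{tab:par}, with $R\in[1,R^*]$ if $k=6$, and assume \eqref{grid}. Put
\[
P^n=\sum_{j=2}^{k-1}R^{2j-2}b_j(\alpha_j^n)^2\nm{Y_j^n}^2,\qquad \bar\kappa^n=\sum_{m=1}^kp_m^n\kappa_m .
\]
Then $P^{k-1}=0$, and for $n\ge k$,
\begin{equation}\label{transfer}
c_0\nm{s^n}^2+2c_1(s^n,g^n)-c_2\nm{g^n}^2\ge\bar\kappa^nP^n-P^{n-1}+\epsilon\big(P^n+\nm{s^n}^2+\nm{g^n}^2\big).
\end{equation}
This holds in any real Hilbert space, with the same $\epsilon>0$.
\end{lemma}

\begin{proof}
Replace the products in \eqref{Q} by inner products. Lemma~\ref{lem:Q} gives
\[
\sum_mp_m^nQ_m(Y^n)\ge c\sum_{j=2}^k\nm{Y_j^n}^2\ge\epsilon\big(P^n+\nm{s^n}^2+\nm{g^n}^2\big).
\]
We bound the left side from above, term by term.

Since $c_2\ge0$, concavity and \eqref{rep} show that the first three terms of \eqref{Q} contribute at most the left side of \eqref{transfer}. By \eqref{mem}, the fourth contributes at most $P^{n-1}$. Finally, $\kappa_m$ is nondecreasing in $m$, so
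\[
\sum_{m\ge j}p_m^n\kappa_m\ge\alpha_j^n\bar\kappa^n\ge(\alpha_j^n)^2\bar\kappa^n .
\]
The last term therefore contributes at most $-\bar\kappa^nP^n$.
\end{proof}

\subsection{Decay of the DOC kernels and of the starting effects}\label{sec:decay}

\begin{lemma}\label{lem:decay}
Assume \eqref{grid}, with $R=R_k$ for $k=4,5$, and with a fixed $R>1$ sufficiently close to one for $k=6$. Then there is $\rho\in(0,1)$ such that
\begin{equation}\label{decay}
\Big(\frac{\tau_n}{\tau_j}\Big)^{\nu}\big|\theta^{(n)}_{n-j}\big|\le C\rho^{n-j},\qquad k\le j\le n,\quad \nu\in\{\tfrac12,1\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$. Let $w^n=\theta^{(n)}_{n-j}$ for $n\ge j$, and $w^n=0$ for $n<j$. With $P^n$ from row III, put $E^n=|w^n|^2+P^n$. All components of $Y^j$ equal $w^j=1/d_0^{(j)}$, so $E^j\le C$. For $n>j$ we have $(Fw)^n=0$. Hence $g^n=-w^n$, and
\begin{equation}\label{tel}
|s^n|^2+2s^ng^n=|w^{n-1}|^2-|w^n|^2 .
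\end{equation}

\textbf{(I) The cases $k=4,5$.} By \eqref{transfer} and \eqref{tel}, $(R^2+\epsilon)E^n\le E^{n-1}$. Since $\tau_n/\tau_j\le R^{n-j}$, this proves \eqref{decay}.

\textbf{(II) The case $k=6$.} Here $\bar\kappa^n=(4+\alpha_6^n)/5\in[\frac45,1]$. The same two relations give
\begin{equation}\label{six}
(1+\epsilon)\,\bar\kappa^nE^n\le E^{n-1},
\end{equation}
with $\epsilon$ independent of $R\in[1,R^*]$. The factor $\bar\kappa^n$ can be less than one. We compensate for it with the weight $\omega_n=(S_1^n\cdots S_5^n)^{1/5}$.

We have $S_i^{n-1}=S_{i+1}^n(1-a_{i+1}^n)$ and $1-a_i^n\ge1-1/\sigma_i=\sigma_{i-1}/(R\sigma_i)$. Therefore
\[
\Big(\frac{\omega_n}{\omega_{n-1}}\Big)^5=\frac{a_6^n}{\prod_{i=2}^6(1-a_i^n)}\le R^5\alpha_6^n\le(R\bar\kappa^n)^5,
\]
where the last step is the arithmetic--geometric mean inequality. Together with \eqref{six}, this gives
\[
\omega_nE^n\le\frac{R}{1+\epsilon}\,\omega_{n-1}E^{n-1}.
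\]
Now $E^n\le C$ for $j\le n\le j+4$ by \eqref{six}. Also $\omega_{j+4}\le\tau_j+\dots+\tau_{j+4}\le C\tau_j$ and $\omega_n\ge\tau_n$. It follows that
\[
\frac{\tau_n}{\tau_j}|w^n|^2\le C\Big(\frac R{1+\epsilon}\Big)^{n-j},\qquad n\ge j .
\]
This implies \eqref{decay} for both values of $\nu$, provided $R^2<1+\epsilon$.
\end{proof}

By Young's convolution inequality, \eqref{decay} yields
\begin{equation}\label{young}
\sum_n\tau_n\nm{(\Theta v)^n}\le C\sum_n\tau_n\nm{v^n},\qquad \tn{\Theta v}_*\le C\tn{v}_* .
\end{equation}
The starting term $\iota^n$ in \eqref{doc} vanishes for $n\ge2k-1$. By \eqref{coef} and the inequality $\tau_n\le R^{n-j}\tau_j$,
\begin{equation}\label{start}
\sum_n\tau_n\nm{\iota^n}\le C\sum_{j=0}^{k-1}\nm{u^j}.
\end{equation}

\section{Discrete energy analysis for parabolic equations}

\subsection{Stability up to order five}

\begin{theorem}\label{thm:45}
Let $(k,R)=(4,\,1.2)$ or $(k,R)=(5,\,1.03)$. For every grid and every sequence of orders satisfying \eqref{grid}, the solution of \eqref{scheme} satisfies \eqref{main}. The constant depends only on $k$.
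\end{theorem}

\begin{proof}
Let $w=\Theta u$, extended by zero for $n<k$, and put $U^n=w^n+g^n$. Then $U^n=u^n$ for $n\ge k$, and $U^{k-1}=g^{k-1}=0$. Equation \eqref{doc} becomes
\begin{equation}\label{Ueq}
\df U^n+\tau_nAw^n=\varphi^n+\tau_n\psi^n,
\end{equation}
where
\[
\varphi^n=\tau_n\big(\Theta(f_1-\iota)\big)^n+\delta_{nk}u^{k-1},\qquad \psi=\Theta f_2 .
\]
By \eqref{young} and \eqref{start}, the quantity $K=\sum_n\nm{\varphi^n}+\tn{\psi}_*$ is bounded by the right side of \eqref{main}. We test \eqref{Ueq} with $2q^n$, where $q^n=U^n+\frac32s^n$ is the function \eqref{test}. The index $n$ is omitted where no confusion can arise.

\textbf{(I) The time derivative.} With $e=\df U^n$,
\[
2(e,q)=\nm{U^n}^2-\nm{U^{n-1}}^2+\nm e^2+3(e,s).
\]
Since $g^{n-1}=s+g-e$, expanding the squares gives
\[
\nm e^2+3(e,s)+\nm{g^{n-1}}^2-\nm{g}^2
=2\nm{e+\tfrac14s-\tfrac12g}^2+\tfrac12\Big[\tfrac74\nm s^2+5(s,g)-\nm g^2\Big].
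\]
The bracket is the left side of \eqref{transfer} for row I. Let $P_{\rm I}^n$ be the corresponding quantity, formed in $H$. We obtain
\begin{equation}\label{partI}
2(\df U^n,q^n)\ge\mathcal E^n-\mathcal E^{n-1},\qquad \mathcal E^n:=\nm{U^n}^2+\nm{g^n}^2+\tfrac12P_{\rm I}^n .
\end{equation}

\textbf{(II) The diffusion term.} Take $c_0,c_1$ from row II, and put $b=c_1+\frac32$ and $c_*=c_0+c_1^2$. Thus $(b,c_*)=(3,\,4)$ for $k=4$, and $(b,c_*)=(3.5,\,6.6)$ for $k=5$. Using $w^{n-1}=w-s$ and Young's inequality, we find
\begin{align*}
2(w,q)_V+b\nm{w^{n-1}}_V^2-Rb\nm w_V^2
&=\big(2-(R-1)b\big)\nm w_V^2+2(w,g-c_1s)_V+b\nm s_V^2\\
&\ge\eta\nm w_V^2+\frac b{c_*}\Big[c_*\nm s_V^2-\nm{g-c_1s}_V^2\Big],
\end{align*}
where
\[
\eta=2-(R-1)b-\frac{c_*}b=\begin{cases}1/15,&k=4,\\ 13/1400,&k=5.\end{cases}
\]
The bracket is the left side of \eqref{transfer} for row II, in the space $V$. Let $P_{\rm II}^n$ be formed in $V$, and put
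\[
\mathcal G^n=b\nm{w^n}_V^2+\frac b{c_*}P_{\rm II}^n .
\]
Since $U$ and $q$ are fixed linear combinations of $w$, $s$ and $g$, we get
\begin{equation}\label{partII}
2(w^n,q^n)_V\ge R\mathcal G^n-\mathcal G^{n-1}+c\big(\nm{U^n}_V^2+\nm{q^n}_V^2\big).
\end{equation}

\textbf{(III) Summation.} We have $\mathcal E^{k-1}=\mathcal G^{k-1}=0$. The ratio bound gives
\[
\sum_{j=k}^n\tau_j(R\mathcal G^j-\mathcal G^{j-1})=R\tau_n\mathcal G^n+\sum_{j=k}^{n-1}(R\tau_j-\tau_{j+1})\mathcal G^j\ge0 .
\]
Let $M^2=\max_n\mathcal E^n$. Since $w^n=U^n-g^n$, we have $\nm{q^n}\le CM$. Summing the tested equation and using \eqref{partI} and \eqref{partII}, we arrive at
\[
M^2+\tn U_V^2+\tn q_V^2\le CK\big(M+\tn q_V\big).
\]
Hence $M+\tn U_V\le CK$, which is \eqref{main}.
\end{proof}

\subsection{Stability of BDF6 and the stability angles}

In this subsection $k\in\{4,5,6\}$ and $m_n\equiv k$. Let $\vartheta_k$ be the stability angle of the uniform-step method:
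\[
\vartheta_4\approx73.35^\circ,\qquad \vartheta_5\approx51.84^\circ,\qquad \vartheta_6\approx17.84^\circ .
\]
If $z\ne0$ and $|\arg z|<\vartheta_k$, then the companion matrix $B(z)$ of the uniform recurrence $\tau Du^n+zu^n=0$ has spectral radius less than one \cite[Section V.2]{HW}. We write
\[
\Sigma_\vartheta=\{\lambda:|\arg\lambda|\le\vartheta\}\cup\{0\},\qquad \bu^n=(u^n,\dots,u^{n-k+1}).
\]

\begin{lemma}\label{lem:scalar}
Let $0\le\vartheta<\vartheta_k$. There are $R>1$ and $C,c>0$, depending only on $k$ and $\vartheta$, with the following property. Suppose that all $r_j\le R$, that $\lambda\in\Sigma_\vartheta$, and that $Du^j+\lambda u^j=0$ for $l<j\le n$, where $l\ge k-1$. Then
\begin{equation}\label{scalar}
|\bu^n|\le C\exp\Big(-c\sum_{j=l+1}^n\mu_j\Big)|\bu^l|,\qquad \mu_j=\min(1,|z_j|),\quad z_j=\tau_j\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Take $R$ so small that Lemma~\ref{lem:decay} applies. Decreasing $R$ later only shrinks the class of grids, so it does not affect constants already chosen. We first prove \eqref{scalar} when all $z_j$, $l<j\le n$, lie in one of three ranges.

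\textbf{(I) The range $|z_j|\le x_0$, with $x_0\le1$ small.} Put $\tilde\theta_{ji}=\tau_j\theta^{(j)}_{j-i}/\tau_i$, so that $|\tilde\theta_{ji}|\le C\rho^{j-i}$. The transform \eqref{doc}, started at the index $l+1$, gives
\begin{equation}\label{small}
\df u^j=-\sum_{i=l+1}^j\tilde\theta_{ji}z_iu^i+I^j,\qquad |I^j|\le C\rho^{j-l}|\bu^l| .
\end{equation}
Now apply the same transform to the identity $Dt_j=1$. Its starting terms are bounded by \eqref{coef} and vanish from the index $l+k$ on. After multiplication by $z_j$, it shows that
\[
\xi_j:=z_j-\sum_{i=l+1}^j\tilde\theta_{ji}z_i\quad\text{satisfies}\quad|\xi_j|\le Cx_0\rho^{j-l}.
\]
We can therefore rewrite \eqref{small} as
\begin{equation}\label{euler}
(1+z_j)u^j=u^{j-1}+\sum_{i=l+1}^j\tilde\theta_{ji}z_i(u^j-u^i)+\xi_ju^j+I^j .
\end{equation}

Let $\mathcal A=\sum_j|z_j||u^j|$ and $\mathcal V=\sum_j|\df u^j|$, with sums over $l<j\le n$. By \eqref{small}, $\mathcal V\le C(\mathcal A+|\bu^l|)$. We also have
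\[
|1+z_j|\ge1+|z_j|\cos\vartheta,\qquad |u^j|\le|u^l|+\mathcal V,\qquad \sum_{l<i\le j\le n}\rho^{j-i}|u^j-u^i|\le C\mathcal V .
\]
Taking moduli in \eqref{euler} and summing gives $\mathcal A\cos\vartheta\le C|\bu^l|+Cx_0\mathcal V$. For a small fixed $x_0$, this implies $\mathcal A+\mathcal V\le C|\bu^l|$. Consequently
\[
|\bu^n|\le C|\bu^l|,\qquad \sum_j|z_j||\bu^j|\le C|\bu^l| .
\]

We finish with a standard argument of Datko type. The first bound holds from any initial index, so the second gives $|\bu^n|\sum_j|z_j|\le C|\bu^l|$. The norm is thus halved whenever $\sum_j|z_j|$ reaches a fixed constant. Since $|z_j|\le1$, this proves \eqref{scalar}.

\textbf{(II) The range $|z_j|\ge x_1$, with $x_1\ge1$ large.} The coefficients of $u^j,\dots,u^{j-k}$ in $\tau_jDu^j$ are bounded, and $|d_0^{(j)}+z_j|\ge|z_j|$. Hence $|u^j|\le C|\bu^{j-1}|/x_1$. For a large fixed $x_1$, the norm $\max_{0\le i<k}2^{-i}|u^{j-i}|$ is at least halved at every step.

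\textbf{(III) The range $x_0/4\le|z_j|\le4x_1$.} On this compact part of $\Sigma_\vartheta$, the spectral radius of $B(z)$ is less than some fixed $\chi<1$. The norms
\[
|x|_z^2=\sum_{i\ge0}\chi^{-2i}|B(z)^ix|^2
\]
are uniformly equivalent to $|x|$ and Lipschitz continuous in $z$. They satisfy $|B(z)x|_z\le\chi|x|_z$.

Put $\delta_j=\min(1,|\log r_j|)$. The variable-step companion matrix at step $j$ is bounded and depends smoothly on $r_j,\dots,r_{j-k+2}$ near one. It therefore differs from $B(z_j)$ by at most $C(\delta_j+\dots+\delta_{j-k+2})$. Also, $|z_j-z_{j-1}|\le C\delta_j$ within the range. It follows that
\[
|\bu^n|\le C\chi^{n-l}\exp\Big(C\sum_{j=l+2}^n|\log r_j|\Big)|\bu^l| .
\]
Because $z$ stays in the range, the total decrease of the step is controlled by its total increase:
\[
\sum_{j=l+2}^n|\log r_j|=2\sum_{j=l+2}^n(\log r_j)^+-\log\frac{|z_n|}{|z_{l+1}|}\le2(n-l)\log R+C .
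\]
This proves \eqref{scalar} for $R$ close enough to one.

\textbf{(IV) The general case.} The case $\lambda=0$ is covered by (I), so let $\lambda\ne0$. Split the indices into consecutive blocks. A block starting at $j$ has type (I) if $|z_j|\le x_0/2$, type (II) if $|z_j|\ge2x_1$, and type (III) otherwise. It continues as long as $z$ stays in the range of its type.

Let $\zeta_j$ be $\log|z_j|$ truncated to the interval $[\log(x_0/4),\log(4x_1)]$. From the start of one block to the start of the next, $\zeta$ changes by at least $\log2$. On the other hand, $\zeta_j-\zeta_{j-1}\le\log R$, and this increment is positive only if $\mu_j>x_0/4$. Since $\zeta$ is bounded, its total variation is at most
\[
C+\frac{8\log R}{x_0}\sum_j\mu_j .
\]
The number of blocks is thus at most $C+C\log R\sum_j\mu_j$. Multiplying the estimates on the blocks gives
\[
|\bu^n|\le C\exp\Big((C\log R-c)\sum_j\mu_j\Big)|\bu^l| .
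\]
The constants here do not change when $R$ is decreased. Choosing $R>1$ with $C\log R\le c/2$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:6}
\textup{(a)} There is $R_6>1$ such that BDF6 satisfies \eqref{main}, with an absolute constant, on every grid with $r_n\le R_6$.

\textup{(b)} Let $k\in\{4,5,6\}$ and $0<\vartheta<\vartheta_k$. There are $R>1$ and $C$, depending only on $k$ and $\vartheta$, with the following property. Let $A$ be a closed, densely defined operator in a complex Hilbert space, with spectrum and numerical range in $\Sigma_\vartheta$. On every grid with $r_n\le R$, the BDF-$k$ solution satisfies
\[
\max_{k\le n\le N}\nm{u^n}\le C\Big(\sum_{j=0}^{k-1}\nm{u^j}+\sum_{n=k}^N\tau_n\nm{f^n}\Big).
\]
\end{theorem}

\begin{proof}
Move the starting values to the right side of \eqref{scheme}. As in \eqref{start}, this produces a source $\tilde f$ with $\sum_n\tau_n\nm{\tilde f^n}\le C\sum_{j<k}\nm{u^j}$. We may therefore assume that the starting values vanish. Then
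\[
u^n=\sum_{j=k}^nG_{nj}(A)\,\tau_jf^j,
\]
where the $G_{nj}$ are rational functions and $G_{jj}(\lambda)=(d_0^{(j)}+z_j)^{-1}$.

(b) By Lemma~\ref{lem:scalar}, $|G_{nj}|\le C$ on $\Sigma_\vartheta$. The theorem of Crouzeix and Delyon \cite{CD} states that, for such $A$ and every rational function $r$ bounded on $\Sigma_\vartheta$,
\[
\nm{r(A)}\le C\sup_{\Sigma_\vartheta}|r|,
\]
with an absolute constant. The assertion follows.

(a) Take $\vartheta=0$ and $\lambda>0$, and put $e_{nj}=\exp(-c\sum_{j<i\le n}\mu_i)$. For $n>j$, apply Lemma~\ref{lem:scalar} between the indices $j$ and $n-1$, and then use the equation at step $n$. This gives
\[
|G_{nj}|\le\frac{Ce_{nj}}{(1+z_n)(1+z_j)}\quad(n>j),\qquad |G_{jj}|\le\frac1{1+z_j}.
\]
Hence, for $n\ge j$ and $\nu,\nu'\in\{0,\frac12\}$,
\begin{equation}\label{green}
z_n^{\nu}\,|G_{nj}|\,z_j^{\nu'}\le C\mu_n^{\nu}\,e_{nj}\,\mu_j^{\nu'} .
\end{equation}
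Since $\mu_j\le1$, comparison with $\int_0^\infty e^{-cx}\,dx$ shows that
\[
\sum_{j\le n}\mu_je_{nj}\le C,\qquad \sum_{n\ge j}\mu_ne_{nj}\le C .
\]

From \eqref{green} with $\nu'=0$, we get $|G_{nj}|\le C$ and $\sum_nz_n|G_{nj}|^2\le C$. The spectral theorem and the triangle inequality in $j$ then bound the contribution of $f_1$.

For $f_2$, put $h^j=(\tau_j/\lambda)^{1/2}f_2^j$, so that $u^n=\sum_jG_{nj}z_j^{1/2}h^j$. Use \eqref{green} with $\nu'=\frac12$. The Cauchy--Schwarz inequality gives $|u^n|^2\le C\sum_j|h^j|^2$. Schur's test with the weights $\mu_j^{1/2}$ gives $\sum_nz_n|u^n|^2\le C\sum_j|h^j|^2$. Integration against the spectral measure of $A$ completes the proof.
\end{proof}

\subsection{Convergence analysis}\label{sec:conv}

Because \eqref{main} involves only the $H$ norms of the starting values, it can be restarted at any time level. This gives an error estimate for
\begin{equation}\label{nonlin}
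u'+A(t)u=f(t,u).
\end{equation}
We assume that the operators $A(t):V\to V'$ are symmetric, uniformly coercive and continuous in $t\in[0,T]$ in the operator norm. We also assume that
\[
\nm{f(t,v)-f(t,w)}_*\le L\nm{v-w}\qquad\text{for all }v,w\in H .
\]
This includes the reaction--diffusion problem of \cite{LTZ}.

\begin{theorem}\label{thm:conv}
Let $k\in\{4,5,6\}$, and assume \eqref{grid} with $R=R_k$. Let $u\in C([0,T];V)\cap C^{k+1}([0,T];V')$ solve \eqref{nonlin}. There is $\tau_*>0$ such that, for $\tau:=\max_n\tau_n\le\tau_*$, the scheme
\[
Du^n+A(t_n)u^n=f(t_n,u^n),\qquad k\le n\le N,
\]
is uniquely solvable. Its error $\tilde u^n=u(t_n)-u^n$ satisfies
\[
\max_{k\le n\le N}\nm{\tilde u^n}+\tn{\tilde u}_V\le C\sum_{j=0}^{k-1}\nm{\tilde u^j}+C_u\Big(\sum_{n=k}^N\tau_n(t_n-t_{n-m_n})^{2m_n}\Big)^{1/2}.
\]
In particular, the last term is $O(\tau^k)$ if $m_n\equiv k$. The constants do not depend on the grid or on the sequence of orders.
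\end{theorem}

\begin{proof}
The operator $(d_0^{(n)}/\tau_n+A(t_n))^{-1}:V'\to H$ has norm $O(\tau_n^{1/2})$. For small $\tau$, each step is therefore uniquely solvable by the contraction principle.

Let $\varrho^n=Du(t_n)-u'(t_n)$ be the consistency error. The interpolation remainder formula gives
\[
\nm{\varrho^n}_*\le\frac{S_1^n\cdots S_{m_n}^n}{(m_n+1)!}\max_t\nm{u^{(m_n+1)}(t)}_*\le C_u(t_n-t_{n-m_n})^{m_n}.
\]
Fix $h>0$, and group the indices $n\ge k$ according to the interval $(ih,(i+1)h]$ containing $t_n$. On one group,
\[
D\tilde u^n+A(ih)\tilde u^n=\varrho^n+\big(A(ih)-A(t_n)\big)\tilde u^n+f(t_n,u(t_n))-f(t_n,u^n).
\]
Apply \eqref{main} on this group, with the $k$ preceding errors as starting values and the whole right side as $f_2$. Let $\varpi$ be the modulus of continuity of $A(\cdot)$. With norms taken over the group, the terms other than $\varrho$ contribute at most
\[
C\varpi(h)\tn{\tilde u}_V+CL(h+\tau)^{1/2}\max_n\nm{\tilde u^n}.
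\]
For small fixed $h$ and $\tau_*$, they are absorbed by the left side. Iterating over the at most $T/h+1$ groups proves the estimate.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have shown that an upper bound on the step ratios suffices for the stability and optimal-order convergence of BDF4, BDF5 and BDF6 for parabolic equations.

The bounds $R_4$ and $R_5$ lie beyond the range in which the kernels are positive definite. On the geometric grid with ratio $R$ and at fixed order $k$, the matrix with entries $(\tau_n/\tau_j)^{1/2}d^{(n)}_{n-j}$ is a Toeplitz matrix with symbol
\[
\sum_{j=1}^k\frac1{\sigma_j}\prod_{i=1}^{j-1}\big(1-R^{i-1/2}e^{\imath\phi}\big).
\]
For $(k,R)=(4,\,1.2)$, its real part is about $-0.018$ at $\cos\phi=0.08$. For $(k,R)=(5,\,1.03)$, it is about $-0.061$ at $\cos\phi=0$. The positivity argument of \cite{LTZ,LTZ3} therefore does not apply on these grids.

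Some questions remain open.
\begin{itemize}
\item The angles $\vartheta_k$ in Theorem~\ref{thm:6} cannot be enlarged, even on uniform grids, but we do not claim that the ratio bounds are sharp. Since \eqref{main} is uniform in $A$, it implies zero-stability. Computing the characteristic roots on geometric grids shows that zero-stability is lost at ratios of about $1.281$, $1.127$ and $1.044$ for $k=4,5,6$. The optimal bounds lie between ours and these values.
\item The bound $R_6$ is not explicit, and our proof for BDF6 does not allow changes of order. Both restrictions would disappear if a grid-independent test function like \eqref{test} could be found for order six.
\item We have not addressed energy dissipation laws for phase field models. In particular, it is open whether such laws hold in the whole range of ratios in Theorem~\ref{thm:45}.
\end{itemize}

\begin{thebibliography}{99}\small

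\bibitem{ACYZ} G. Akrivis, M. Chen, F. Yu and Z. Zhou, \emph{The energy technique for the six-step BDF method}, SIAM J. Numer. Anal., 59 (2021), pp. 2449--2472.

\bibitem{Becker} J. Becker, \emph{A second order backward difference method with variable steps for a parabolic problem}, BIT, 38 (1998), pp. 644--662.

\bibitem{CGG} M. Calvo, T. Grande and R. D. Grigorieff, \emph{On the zero stability of the variable order variable stepsize BDF-formulas}, Numer. Math., 57 (1990), pp. 39--50.

\bibitem{CG} M. Calvo and R. D. Grigorieff, \emph{Time discretisation of parabolic problems with the variable 3-step BDF}, BIT, 42 (2002), pp. 689--701.

\bibitem{CMR} M. Calvo, J. I. Montijano and L. R\'andez, \emph{$A_0$-stability of variable stepsize BDF methods}, J. Comput. Appl. Math., 45 (1993), pp. 29--39.

\bibitem{CD} M. Crouzeix and B. Delyon, \emph{Some estimates for analytic functions of strip or sectorial operators}, Arch. Math., 81 (2003), pp. 559--566.

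\bibitem{Emmrich} E. Emmrich, \emph{Stability and error of the variable two-step BDF for semilinear parabolic problems}, J. Appl. Math. Comput., 19 (2005), pp. 33--55.

\bibitem{Grigorieff} R. D. Grigorieff, \emph{Stability of multistep-methods on variable grids}, Numer. Math., 42 (1983), pp. 359--377.

\bibitem{GZ} N. Guglielmi and M. Zennaro, \emph{On the zero-stability of variable stepsize multistep methods: the spectral radius approach}, Numer. Math., 88 (2001), pp. 445--458.

\bibitem{HNW} E. Hairer, S. P. N{\o}rsett and G. Wanner, \emph{Solving Ordinary Differential Equations I}, 2nd ed., Springer, 1993.

\bibitem{HW} E. Hairer and G. Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, 1996.

\bibitem{Karch} S. Karch, \emph{A posteriori error estimates for higher-order BDF methods for parabolic partial differential equations}, arXiv:2611.14065, 2026.

\bibitem{LeRoux} M.-N. Le Roux, \emph{Variable step size multistep methods for parabolic problems}, SIAM J. Numer. Anal., 19 (1982), pp. 725--741.

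\bibitem{LL} Z. Li and H.-L. Liao, \emph{Stability of variable-step BDF2 and BDF3 methods}, SIAM J. Numer. Anal., 60 (2022), pp. 2253--2272.

\bibitem{LTZ} H.-L. Liao, T. Tang and T. Zhou, \emph{A new discrete energy technique for multi-step backward difference formulas}, arXiv:2102.04644, 2021.

\bibitem{LTZ3} H.-L. Liao, T. Tang and T. Zhou, \emph{Discrete energy analysis of the third-order variable-step BDF time-stepping for diffusion equations}, arXiv:2204.12742, 2022.

\bibitem{LZ} H.-L. Liao and Z. Zhang, \emph{Analysis of adaptive BDF2 scheme for diffusion equations}, Math. Comp., 90 (2021), pp. 1207--1226.

\bibitem{LMV} C. Lubich, D. Mansour and C. Venkataraman, \emph{Backward difference time discretization of parabolic differential equations on evolving surfaces}, IMA J. Numer. Anal., 33 (2013), pp. 1365--1385.

\bibitem{NO} O. Nevanlinna and F. Odeh, \emph{Multiplier techniques for linear multistep methods}, Numer. Funct. Anal. Optim., 3 (1981), pp. 377--423.

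\bibitem{PG} C. Palencia and B. Garc\'ia-Archilla, \emph{Stability of linear multistep methods for sectorial operators in Banach spaces}, Appl. Numer. Math., 12 (1993), pp. 503--520.

\end{thebibliography}
\end{document}
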